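# Adapted formality holds exactly in dimension at most two, and a Poisson zero that no star product quantizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le\nu\le n$, we prove that the dg Lie algebra of Hochschild cochains adapted to $\mathbb R^{n-\nu}\subset\mathbb R^n$ is formal if and only if $n\le2$. This disproves the codimension-one conjecture of Bordemann, Ginot, Halbout, Herbig and Waldmann. We also construct a Poisson structure on $\mathbb R^{20}$ with a zero at which no star product has a character. This answers a question of Willwacher.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$. Let $C\subset X$ be a closed submanifold with vanishing ideal $I\subset C^\infty(X,\mathbb K)$. Write $\mathfrak G$ for the dg Lie algebra of multidifferential Hochschild cochains, with differential $b$, and $\mathfrak g$ for the Schouten algebra of multivector fields. Functions have degree $-1$.

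Following [1], a cochain is *adapted* if its value lies in $I$ whenever its last argument does. A multivector field is adapted if its value lies in $I$ whenever all its arguments do. A function is adapted if it lies in $I$. This defines subalgebras $\mathfrak G_I$ and $\mathfrak g_I$. A star product is adapted exactly when $I[[\hbar]]$ is a left ideal, and it then acts on $C^\infty(C)[[\hbar]]$.

We say that *adapted formality* holds if there is an $L_\infty$ quasi-isomorphism $\mathfrak g_I\rightsquigarrow\mathfrak G_I$. It implies that every Poisson structure for which $C$ is coisotropic has an adapted star product.

### Previous results

- For $\mathbb R^{n-\nu}\subset\mathbb R^n$, Bordemann, Ginot, Halbout, Herbig and Waldmann [1] proved $H(\mathfrak G_I)=\mathfrak g_I$. They showed that $G_\infty$ formality, and hence adapted formality, follows if a certain obstruction complex is acyclic. They obtained acyclicity for $n=\nu=1$ and conjectured it for $\nu=1$.
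- Their later preprint [2] asserts formality for $\nu\ge2$ and the existence of adapted star products. It leaves formality for $\nu=1$ as a conjecture.
- Glößner [3] proved that every star product is representable on a coisotropic hypersurface. Bordemann [4] studied the obstructions in the symplectic case.
- Cattaneo and Felder [5] quantized coisotropic submanifolds up to an anomaly, which is removable when a second cohomology group vanishes. See [6] for a recent extension.
- Willwacher [7] found a Poisson structure with $\pi(0)=0$ such that evaluation at $0$ cannot be quantized for the Kontsevich product of any formal extension $\pi_\hbar$ *with $\pi_\hbar(0)=0$*. He asked whether this restriction can be dropped, which would cover all star products.
- Dolgushev, Tamarkin and Tsygan [8, Theorem 15] proved non-formality of the truncated Hochschild complex in even dimension. This corresponds to $\nu=0$.

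### New results

**Theorem A.**

1. Let $1\le\nu\le n$. Adapted formality holds for $\mathbb R^{n-\nu}\subset\mathbb R^n$ if and only if $n\le2$.
2. Adapted formality fails for every closed submanifold of dimension at least $2$ in every manifold.

No continuity or locality is assumed in the negative statements. Thus for $n\ge3$ there is no $G_\infty$ formality, and the obstruction complex of [1] is not acyclic. For $n=2$ we prove $L_\infty$ formality and make no claim about $G_\infty$ formality.

**Theorem B.** There is a smooth Poisson structure $\pi$ on $\mathbb R^{20}$ with $\pi(0)=0$ such that no star product $\star$ quantizing $\pi$ admits a $\mathbb K[[\hbar]]$-algebra homomorphism
$$\rho:(C^\infty(\mathbb R^{20})[[\hbar]],\star)\to\mathbb K[[\hbar]],\qquad \rho(f)=f(0)+O(\hbar).$$
In particular, no star product quantizing $\pi$ is adapted to, or representable on, the coisotropic submanifold $\{0\}$.

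These theorems contradict parts (2)–(4) of the main theorem of the preprint [2]. Nothing from [2] is used below.

## 2. Tools

**(T1) Gauge transformations.** Let $\mathfrak h$ have zero differential. The $L_\infty$ morphisms $U:\mathfrak h\rightsquigarrow(\mathfrak L,b)$ are the Maurer–Cartan elements of the convolution algebra $\prod_{k\ge1}\operatorname{Hom}(\Lambda^k\mathfrak h,\mathfrak L)$. A gauge transformation with generator $G$ of arity $k$ fixes $U_1,\dots,U_{k-1}$ and adds $\pm bG$ to $U_k$. If $bG=0$, it adds the Chevalley–Eilenberg coboundary $\pm\delta G$ to $U_{k+1}$.

**(T2) Inversion and twisting.** An $L_\infty$ quasi-isomorphism has a quasi-inverse, also in the presence of an extra weight grading. After completion, it can be twisted by a Maurer–Cartan element of positive filtration. The result is again a quasi-isomorphism, because the associated graded map is unchanged.

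**(T3) Cohomology [1, §2].** For linear pairs, $H(\mathfrak G_I)\to H(\mathfrak G)=\mathfrak g$ is injective with image $\mathfrak g_I$. Moreover $H(\mathfrak G/\mathfrak G_I)=\Gamma(\Lambda NC)$, where $NC$ is the normal bundle.

**(T4) Kontsevich's theorem [9].** On $\mathbb R^n$ there is a $GL_n$-equivariant $L_\infty$ quasi-isomorphism $\mathfrak g\rightsquigarrow\mathfrak G$ with the following properties.

- It is given by constant-coefficient differential expressions, and its linear part is the Hochschild–Kostant–Rosenberg (HKR) map.
- Its values are normalized cochains, meaning that they vanish if an argument is constant.
- Its components of arity at least $2$ vanish if an input is a constant vector field.

Every star product quantizing $\pi$ is equivalent to the Kontsevich product of a formal Poisson structure $\pi_\hbar=\pi+\hbar\pi_1+\cdots$.

For the linear structure of a Lie algebra $\mathfrak l$, a series $1+(\text{constant-coefficient derivatives})$ identifies the Kontsevich product with the product of $U\mathfrak l$ transported by symmetrization. Under this identification, the twisted morphism induces the Duflo isomorphism on $H^{-1}$ [9, §8.3].

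## 3. Non-formality

### 3.1. Submanifolds of dimension at least two

As in [8], we compare twisted cohomology in degree zero. We distinguish the two sides by a polynomial identity.

Vector fields on an $n$-manifold satisfy the classical identity
$$P(v_0,\dots,v_N):=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,\operatorname{ad}v_{\sigma(1)}\cdots\operatorname{ad}v_{\sigma(N)}(v_0)=0\qquad(N>n^2+2n).$$
Indeed, each term contains $N$ derivatives. A term survives alternation only if it uses $N$ distinct jet coordinates of $v_1,\dots,v_N$. That requires at least $n^2+2(N-n-n^2)>N$ derivatives.

Take a submanifold chart with polar coordinates $(r,\theta)$ in two directions along $C$, and remaining coordinates $z$. Put
$$\xi_1=\alpha(r)\beta(z)\partial_r,\qquad \xi_2=\tilde\alpha(r)\beta(z)\partial_\theta .$$
Here $\alpha,\tilde\alpha,\beta$ are bump functions equal to $1$ near a chosen point of $C$. The first two are supported in $r>0$, and $\tilde\alpha=1$ near $\operatorname{supp}\alpha$.

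These vector fields extend by zero to $X$, commute, and are tangent to $C$. Hence
$$f\star g=\sum_k\frac{\hbar^k}{k!}\,\xi_1^kf\;\xi_2^kg$$
is a star product with $I[[\hbar]]$ as a two-sided ideal. All its inner derivations are adapted.

Suppose adapted formality holds. By (T2), the Lie algebra $H^0(\mathfrak G_I[[\hbar]],b_\star)$ is a subquotient of $\operatorname{Vect}(X)[[\hbar]]$, so it satisfies $P=0$. The coboundaries are the inner derivations by elements of $I[[\hbar]]$. Therefore $[P(f_0,\dots,f_N),f]_\star$ vanishes on $C$ for all $f_i$ and $f$, where $P$ is formed with $\star$-commutators.

Take functions that are polynomials in $r,\theta$ near the chosen point, and set $\hbar=1$. We obtain a nonzero multilinear identity for the Weyl algebra. This is impossible, since by the density theorem every matrix algebra is a subquotient of the Weyl algebra. This proves Theorem A(2).

### 3.2. Reduction to two polynomial cases

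Give a linear pair the *type* $(m,\nu)=(\dim C,\operatorname{codim}C)$. Let $\mathfrak p\subset\mathfrak g$ and $\mathfrak P\subset\mathfrak G$ be the parts with polynomial coefficients. They carry $\mathbb Z^n$-valued weights under the vector fields $E_i=x_i\partial_i\in\mathfrak p_I$.

**Lemma 1.** Suppose adapted formality holds in type $(m,\nu)$. Then in every type $(m',\nu')$ with $m'\le m$ and $\nu'\le\nu$, there is a weight-preserving $L_\infty$ morphism $V:\mathfrak P_I\rightsquigarrow\mathfrak p_I$ inducing the identity on cohomology.

*Proof.* For $w\in\mathbb Z$, the operator $x\partial_x-w$ is bijective on smooth functions whose Taylor coefficient of $x^w$ vanishes. To invert it, treat the Taylor terms of order below $w$ separately and apply $f\mapsto\int_0^1t^{-w-1}f(tx)\,dt$ to the remainder. This works with parameters and preserves $I$.

The Chevalley–Eilenberg complex of $\mathfrak p_I$ with values in $\mathfrak g_I$ therefore splits as $\mathcal C^0\oplus\mathcal C'$. Here $\mathcal C^0$ consists of the weight-preserving cochains, and $\mathcal C'$ is a finite sum of subcomplexes on each of which some $E_i$ acts bijectively. By Cartan's homotopy formula, $\mathcal C'$ is acyclic. Cochains with values in $\mathfrak G_I$ split in the same way, compatibly with $b$.

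Let $U$ be a formality morphism. After composing with an automorphism of $\mathfrak g_I$, it induces the identity on cohomology. Restrict it to $\mathfrak p_I$.

Assume $U_1,\dots,U_{k-1}$ preserve weights, and split $U_k=U_k^0+U_k'$. The morphism equation in arity $k$ gives $bU_k'=0$. Let $F\in\mathcal C'$ be the class of $U_k'$. If $k=1$, then $F=0$. If $k\ge2$, the equation in arity $k+1$ gives $\delta F=0$, so $F$ is exact. By (T1), gauge transformations of arities $k-1$ and $k$ remove $U'_k$.

By induction we obtain a weight-preserving morphism $\mathfrak p_I\rightsquigarrow\mathfrak P_I$. It is a quasi-isomorphism by (T3), since each weight space is a direct summand of the complex $\mathfrak G_I$.

To delete a coordinate $z$, let $I'$ be the ideal of the smaller pair. Restriction to polynomials independent of $z$ is a dg Lie morphism from the $z$-weight-zero part of $\mathfrak P_I$ to $\mathfrak P_{I'}$. Composing it with $U$ and with the inclusion $\mathfrak p_{I'}\subset\mathfrak p_I$ gives a morphism inducing the identity on $\mathfrak p_{I'}$. Now invert using (T2). ∎

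If $n\ge3$ and $m\le1$, then $(m,\nu)\ge(1,2)$ or $(m,\nu)\ge(0,3)$. It remains to rule out $V$ in these two types.

Let $\widehat{\mathfrak P}$ consist of series of cochains whose total weights are bounded above. We twist by products whose correction terms have negative total weight, so no parameter $\hbar$ is needed. The twisted linear part of $V$ is $V_1$ plus terms that lower the weight.

### 3.3. A line in three-space

Use coordinates $(x,y_1,y_2)$ with $C=\{y=0\}$, and write $\partial_i=\partial/\partial y_i$. Put $(\lambda_1,\lambda_2)=(1,2)$ and $E=\sum\lambda_iy_i\partial_i$. Consider the adapted product
$$f\star g=\sum_k\frac1{k!}\,E^kf\;\partial_x^kg .$$

Its $k$-th term has weight $(-k,0,0)$, and no bivector has $x$-weight below $-1$. So $V$ sends $\star$ to a nonzero multiple $\pi$ of $E\wedge\partial_x$. We get an isomorphism of graded Lie algebras
$$\Phi:H(\widehat{\mathfrak P}_I,b_\star)\to H(\mathfrak p_I,[\pi,\cdot\,])$$
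that preserves $y$-weights and leading terms.

*The quantum side.* For $a\in\mathbb K[x]$, the operators $D_ag=g\star a-a\star g=(a(x+E)-a(x))g$ are commuting adapted derivations.

For $g\in I$ we have $\partial_i(f\star g)=f\,\partial_ig$ on $C$. Hence $b_\star(s\partial_i)$ is adapted for every $s\in\mathbb K[x]$. Call its class $[s]_i$. Modulo adapted operators,
$$-[D_a,s\partial_i]\equiv\big(a(x+\lambda_i)-a(x)\big)s\,\partial_i .$$

Set $u=x+\lambda_i/2$ and $T_j=-\operatorname{ad}D_{x^j}$. Then $T_2$ multiplies $s$ by $2\lambda_iu$, and $T_4$ multiplies it by $4\lambda_iu^3+\lambda_i^3u$. Thus
$$T_4[1]_i=\Big(\frac{T_2^3}{2\lambda_i^2}+\frac{\lambda_i^2T_2}{2}\Big)[1]_i. \tag{1}$$

*The classical side.* By weights, $\Phi[1]_i=\pm[\pi,\partial_i]$. There are no nonzero adapted vector fields with the $y$-weight of $\partial_i$, and no nonzero adapted functions of $y$-weight zero. So no coboundaries occur in the computation below.

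The element $d_j=\Phi(D_{x^j})$ is a Poisson vector field of $y$-weight zero. It therefore has the form
$$d_j=q_j(x)E+\alpha_jy_1\partial_1+\beta_j\partial_x,\qquad q_j=jx^{j-1}+\text{lower terms},$$
with constants $\alpha_j,\beta_j$. From $[d_2,d_4]=0$ we get $\beta_2q_4'=\beta_4q_2'$, so $\beta_2=\beta_4=0$.

Now $-\operatorname{ad}d_j$ acts on $[\pi,s\partial_i]$ by multiplying $s$ by $\lambda_iq_j+\text{const}$. The map $s\mapsto[\pi,s\partial_i]$ is injective. Hence (1) gives constants $c_i$ with
$$q_4(x)=4(x+c_i)^3+\lambda_i^2(x+c_i)+\text{const},\qquad i=1,2 .$$
The coefficient of $x^2$ gives $c_1=c_2$. The coefficient of $x$ then gives $\lambda_1^2=\lambda_2^2$, a contradiction.

### 3.4. A point in three-space

Let $\Psi=\frac12\sum x_i^2$, $\omega=\partial_1\wedge\partial_2\wedge\partial_3$ and $E=\sum x_i\partial_i$. Then $\pi=\iota_{d\Psi}\omega$ is the linear Poisson structure of $\mathfrak l=\mathfrak{so}_3$.

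Let $\star$ be the product of $U\mathfrak l$, transported by symmetrization. It is adapted to $\{0\}$, because $I$ corresponds to the augmentation ideal. Its $k$-th term has total weight $-k$, whereas adapted bivectors have total weight at least $-1$. So $V$ sends $\star$ to $\pi$. Using (T2) and (T4), we get an $L_\infty$ morphism
$$\Theta:(\mathfrak p_I,[\pi,\cdot\,])\simeq(\widehat{\mathfrak P}_I,b_\star)\subset(\widehat{\mathfrak P},b_\star)\simeq(\mathfrak p,[\pi,\cdot\,]).$$

The target has cohomology $H(\mathfrak l,S\mathfrak l)=\mathbb K[\Psi]\oplus\mathbb K[\Psi]\omega$, in degrees $-1$ and $2$. The cohomology of the source is the part divisible by $\Psi$. The binary brackets on cohomology vanish for degree reasons, so $\Theta_*$ preserves the transferred ternary bracket $\ell_3$.

For $f,g,h,u\in\mathbb K[\Psi]$ one has
$$[h\omega,f]=\pm hf'\pi,\qquad \mathcal L_{uE}\,\pi=\big((2\Psi u)'-3u-2\Psi u'\big)\pi=-u\pi .$$
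So $\pm hf'E$ is a primitive of $[h\omega,f]$. Since $\ell_3$ is symmetric in the odd elements $f$ and $g$,
$$\ell_3(f,g,h\omega)=\pm\big(hf'E(g)+hg'E(f)\big)=\pm4\Psi f'g'h .$$

Put $e_k=\Theta_*(\Psi^k)$ and $h\omega=\Theta_*(\Psi\omega)$. Each $e_k$ is monic of degree $k$ in $\Psi$, and its Duflo image lies in the augmentation ideal. The Duflo image of $\Psi$ acts on the trivial representation by a constant $\gamma\neq0$, proportional to the squared length of the Weyl vector. Since the Duflo map is multiplicative, $e_k(\gamma)=0$.

Preservation of $\ell_3$ reads
$$ij\,e_{i+j}=\Psi h\,e_i'e_j' .$$
The case $(i,j)=(1,1)$ gives $e_2=\Psi h$, so $e_2=\Psi(\Psi-\gamma)$. The cases $(1,2)$, $(1,3)$ and $(2,2)$ give
$$2e_3=e_2e_2',\qquad 3e_4=e_2e_3',\qquad 4e_4=e_2(e_2')^2 .$$
Together these force $(e_2')^2=4e_2$. But $(e_2')^2-4e_2=\gamma^2\ne0$.

This proves non-formality for all $n\ge3$.

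## 4. Formality in dimension at most two

For $n=1$, the algebra $\mathfrak g_I$ consists of functions and vector fields. Its inclusion in $\mathfrak G_I$ is a dg Lie quasi-isomorphism. From now on $n=2$.

### 4.1. Set-up

Write a general bivector as $\pi=\phi\,\partial_x\wedge\partial_y$, so that
$$\mathcal L_v\pi=\big(v(\phi)-\phi\operatorname{div}v\big)\,\partial_x\wedge\partial_y .$$
Let $R$ be the polynomial ring in $\phi$ and all its derivatives.

We modify Kontsevich's morphism $U$ by gauge transformations. All generators will be constant-coefficient differential expressions with normalized values.

For degree reasons, $U$ is the polarization of four series, indexed by their degree in $\phi$:
$$\star=\sum\mu_k,\qquad D(v)=\sum D_k(v),\qquad B(v,w)=\sum B_k(v,w),\qquad Q(f)=\sum Q_k(f).$$
Here $v,w$ are vector fields and $f$ is a function. The values of $D$ are differential operators, and those of $B$ and $Q$ are functions. The term $\mu_0$ is the usual product, $D_0(v)=v$ and $Q_0(f)=f$. The components of arity $k$ are $\mu_k$, $D_{k-1}$, $B_{k-2}$ and $Q_{k-1}$.

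Let $\nabla_v$ denote differentiation with respect to $\pi$ in the direction $\mathcal L_v\pi$. The morphism equations include $[\star,\star]=0$ and
$$\nabla_v\star=[D(v),\star], \tag{2}$$
$$\nabla_vD(w)-\nabla_wD(v)+D([v,w])-[D(v),D(w)]=\pm[\star,B(v,w)], \tag{3}$$
$$D([\pi,f])=\pm[\star,Q(f)]. \tag{4}$$

A gauge generator consists of a differential operator $s(\pi)$ and a function $g(\pi;v)$. Its flow is
$$\dot\star=[s,\star],\qquad \dot D(v)=[s,D(v)]+\nabla_vs\pm[\star,g(v)]. \tag{5}$$

Vector fields act on $\pi$-dependent objects by $v\cdot T=\mathcal L_vT-\nabla_vT$. Let $\delta$ be the corresponding Chevalley–Eilenberg differential. A vector field $s$ of degree $k-1$ in $\phi$ fixes all arities below $k$. It changes $\mu_k$ by $[s,\mu_1]$ and $D_{k-1}(v)$ by $-v\cdot s$.

Call an expression *divisible* if its coefficients are divisible by $\phi$. Brackets of divisible expressions are divisible. The action of vector fields also preserves divisibility, since $v\cdot\phi=\phi\operatorname{div}v$.

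### 4.2. Divisibility, and the case of a point

**Lemma 2.** After a gauge transformation, $\mu_k$ and $D_k$ are divisible for all $k\ge1$.

*Proof.* We use only generators $s$, chosen equivariant under dilations. They preserve dilation equivariance. They also preserve the property that $D_k(v)=0$ for constant $v$ and $k\ge1$.

Let $k\ge2$, and assume that $\mu_1,\dots,\mu_{k-1}$ and $D_1,\dots,D_{k-2}$ are divisible. In this proof, $\equiv$ means equality modulo $\phi$.

*Correcting $\mu_k$.* Associativity gives $b\mu_k\equiv0$. Since $b$ is linear over the coefficients, the HKR theorem gives $\mu_k\equiv bs+\alpha\,\partial_x\wedge\partial_y$ with $\alpha\in R$. A gauge transformation of degree $k$ removes $bs$.

By dilation equivariance, each monomial of $\alpha$ has $k$ factors and $2k-2$ derivatives. So $\alpha\in(\phi,\phi_x,\phi_y)$. For a vector field $s$ we have $\mathcal L_s\pi\equiv s(\phi)\,\partial_x\wedge\partial_y$. Hence a vector field of degree $k-1$ removes $\alpha$, and we have $\mu_k\equiv0$.

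*The form of $D_{k-1}$.* Equation (2) in degree $k-1$ gives $bD_{k-1}\equiv0$, so $D_{k-1}(v)$ is a vector field modulo $\phi$. The skew part of (2) in degree $k$ shows that this vector field annihilates $\phi$ modulo $\phi$. Since $\phi_x$ and $\phi_y$ are independent variables,
$$D_{k-1}(v)\equiv t(v)\,\mathsf m,\qquad \mathsf m=\phi_y\partial_x-\phi_x\partial_y,$$
for a differential polynomial $t$. The modular vector field $\mathsf m$ satisfies $v\cdot\mathsf m=\pm[\pi,\operatorname{div}v]\equiv0$. So (3) in degree $k-1$ and (4) in degree $k$ give
$$\delta t\equiv0,\qquad t([\pi,f])\equiv0. \tag{6}$$

*Exactness of $t$.* Evaluate at the origin and complexify. For large $N$, let $J$ be the space of $N$-jets of $\phi$ with $\phi(0)=0$. Let $J^\circ=\{d\phi(0)\ne0\}$.

At a point of $J^\circ$, the differential $[\pi,\cdot\,]$ is exact on $N$-jets of multivector fields vanishing at $0$. To see this, filter by order of vanishing, which reduces the claim to $\phi=x$. In polynomial degree $a\ge1$ the three terms have dimensions $a+1$, $2a+2$ and $a+1$. The first map is injective. The second is surjective, since $y^a\partial_x\mapsto y^a$ and $h\partial_y\mapsto-xh_y$.

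By the second relation in (6), there is a unique regular $1$-form $\Xi$ on $J^\circ$ with $\Xi(\mathcal L_v\pi)=t(v)$ whenever $v(0)=0$. By the first relation, $\Xi$ is closed. As $J\setminus J^\circ$ has codimension $2$, the form $\Xi$ is polynomial. Hence $\Xi=d\lambda$ for a homogeneous $\lambda\in R$.

Thus $t(v)\equiv-v\cdot\lambda$ at the origin when $v(0)=0$. Both sides vanish for constant $v$, so the congruence holds identically.

The generator $s=-\lambda\mathsf m$ now makes $D_{k-1}$ divisible. It keeps $\mu_k$ divisible because $\mathsf m(\phi)=0$. ∎

Let $C=\{0\}$. By Lemma 2, $U$ maps $\mathfrak g_I$ into $\mathfrak G_I^{\rm norm}\oplus\mathbb K1$. The constant $1$ is closed and central among normalized cochains, so projection to $\mathfrak G_I^{\rm norm}$ is a dg Lie morphism. The composite is a quasi-isomorphism to $\mathfrak G_I$ by (T3). This settles $n=\nu=2$.

### 4.3. The case of a line

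Let $C=\{y=0\}$ and $p=\phi|_C$. From now on $v,w$ are tangent to $C$ and $f\in I$. We work with differential polynomials along $C$. A prime denotes the total $x$-derivative, and $\sim$ denotes equality modulo total derivatives.

**Lemma 3.** Let $a(v)$ be linear in $v$ and homogeneous of degree $d\ge0$ in $\phi$. Suppose
$$\nabla_va(w)-\nabla_wa(v)+a([v,w])\sim0,\qquad a([\pi,f])\sim0 .$$
Then $a(v)\sim\nabla_v\lambda$ for some $\lambda\in R$ of degree $d$.

*Proof.* Identify bivectors with their coefficients, expand in powers of $y$, and invert $p$. For $\psi=\sum\psi_j(x)y^j$ put
$$v_\psi=-\phi\Big(\int_0^y\psi\,\phi^{-2}\,dy\Big)\partial_y .$$
Then $\mathcal L_{v_\psi}\pi=\psi$. If $\psi=\mathcal L_v\pi$, then $v-v_\psi=\pm[\pi,f]$ with $f=\int_0^yv^x\phi^{-1}dy$.

Integrating by parts, write
$$a(v_\psi)\sim\Xi(\psi):=\sum_je_j\psi_j .$$
This is a finite sum, with $e_j\in R[p^{-1}]$ of degree $d-1$. By the second hypothesis, $a(v)\sim\Xi(\mathcal L_v\pi)$.

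We show $e_j\in R$ by descending induction on $j$. An expression linear in a test function $u(x)$ is $\sim ru$ for a unique $r$. If the expression has coefficients in $R$, as $a$ does, then $r\in R$.

- For $v=uy^{j+1}\partial_y$ we have $\mathcal L_v\pi=-(j+1)pu\,y^j+O(y^{j+1})$. Hence $pe_j\in R$.
- For $v=uy^j\partial_x$ we have $\mathcal L_v\pi=(p'u-pu')y^j+O(y^{j+1})$. Hence $p'e_j+(pe_j)'\in R$.

So $pe_j$ and $p'e_j$ both lie in $R$. Since $p$ and $p'$ are independent variables, $e_j\in R$.

If $d=0$, this forces $\Xi=0$ and we are done. Otherwise, let $\partial_\psi$ denote variation of $\phi$ in the direction $\psi$. The first hypothesis says
$$(\partial_\psi\Xi)(\chi)\sim(\partial_\chi\Xi)(\psi)\qquad\text{for }\psi=\mathcal L_v\pi,\ \chi=\mathcal L_w\pi .$$
Substitute $w=v_\phi$, so that $\chi=\phi$. Euler's identity then gives $\partial_\psi(\Xi(\phi))\sim d\cdot\Xi(\psi)$. Take $\lambda=\Xi(\phi)/d$. ∎

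Start from the morphism of Lemma 2. We make it adapted one arity at a time. Every generator $s$ used will be divisible, so by (5) divisibility is preserved throughout.

*Step (i).* Suppose $\mu_1,\dots,\mu_{k-1}$ are adapted. Then $b\mu_k$ is adapted. By (T3) and $\Lambda^2NC=0$, the cochain $\mu_k$ is a coboundary modulo adapted cochains. Since $b$ is linear over the coefficients, the primitive can be chosen divisible. So a gauge transformation of arity $k$ makes $\mu_k$ adapted without changing $D_{k-1}$. This handles arity $1$ completely.

*Step (ii).* Let $k\ge2$. Suppose all components of arity below $k$ are adapted, and apply (i). By (2), $bD_{k-1}(v)$ is adapted. By (T3) and divisibility,
$$D_{k-1}(v)=p\,a(v)\,\partial_y\quad\text{modulo adapted operators}.$$

The map $a\,dx\mapsto pa\,\partial_y$ is $\pi^\sharp:T^*C\to NC$, so it commutes with the action $v\cdot$. Take (3) in degree $k-1$ and (4) in degree $k$ modulo adapted operators, and cancel $p$. Up to nonzero constant factors, this gives
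$$\delta(a\,dx)=d\big(B_{k-2}|_C\big),\qquad a([\pi,f])\,dx=d\big(Q_{k-1}(f)|_C\big). \tag{7}$$

Lie derivatives of $1$-forms on $C$ are exact, so Lemma 3 applies. It yields
$$a(v)\,dx=-v\cdot(\lambda\,dx)+dg(v)$$
for differential polynomials $\lambda$ and $g$. Extend both to $\mathbb R^2$ by the same formulas.

Gauge by $s=-\phi\lambda\,\partial_y$ and the appropriate constant multiple of $g$. These generators are $b$-closed and have arity $k-1$, so they fix all arities below $k$. By (5), they make $D_{k-1}$ adapted. Now apply (i) again.

Equations (7) now hold with $a=0$. So $B_{k-2}|_C$ and $Q_{k-1}|_C$ are differential polynomials with zero total derivative and no constant term. They therefore vanish, and all components of arity $k$ are adapted.

In the limit we obtain $\mathfrak g_I\rightsquigarrow\mathfrak G_I$. Its linear part is cohomologous in $\mathfrak G$ to the HKR map, so it is a quasi-isomorphism by (T3). This completes the proof of Theorem A. ∎

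## 5. Proof of Theorem B

We construct a zero whose anomaly is nonzero and which persists under every formal deformation of the Poisson structure. Persistence is forced by the holonomy of a leaf that has the zero in its closure.

### 5.1. Willwacher's criterion

Let $\pi(0)=0$. Let $\mathfrak l$ be the isotropy Lie algebra at $0$. Its Killing form $K$ defines a constant-coefficient operator $\Delta=K^{ab}\partial_a\partial_b$ on $\mathbb R^n=\mathfrak l^*$.

Willwacher [7, §3 and Appendix B] proved the following. Suppose $\pi_\hbar=\pi+\hbar\pi_1+\cdots$ vanishes at $0$, and its Kontsevich product has a character deforming evaluation at $0$. Then there are vectors $u_1,u_2$ such that, at $0$,
$$\partial_{u_1}\pi=0,\qquad \partial_{u_1}\pi_1+\tfrac12\partial_{u_1}^2\pi+\partial_{u_2}\pi+\kappa\,\Delta\pi=0,$$
where $\kappa\neq0$ is a universal constant.

He takes the coefficients $\rho_k$ of the character to be differential operators at $0$. This is automatic: by induction, multiplicativity shows that $\rho_k$ kills a power of the maximal ideal.

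If $\mathfrak l$ is perfect, the first equation forces $u_1=0$. The criterion then says that
$$\Delta\pi(0)\in\Lambda^2\mathfrak l^*\ \text{ is a Chevalley–Eilenberg coboundary.} \tag{8}$$

### 5.2. The Poisson structure

**The slice.** Identify $\mathfrak s=\mathfrak{sp}_4(\mathbb R)$ with its dual by $\beta(x,x')=\frac12\operatorname{tr}(xx')$. Let $\pi_{\mathfrak s}$ be its linear Poisson structure and $c(x)=\beta(x,x)$ its quadratic Casimir.

Let $(e,h,f)$ be the standard triple in the first summand of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\subset\mathfrak s$. The orbit $\mathcal O$ of $e$ has dimension $4$ and contains $te$ for all $t>0$. Its Slodowy slice is
$$S=\{e+zf+v+\xi\},$$
where $z\in\mathbb R$, $v$ lies in the two-dimensional $(-1)$-eigenspace of $\operatorname{ad}h$, and $\xi$ lies in the second $\mathfrak{sl}_2$. On $S$ we have $c=z+\Psi$, where now $\Psi=\beta(\xi,\xi)$.

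The transverse Poisson bracket on $S$ is polynomial, of degree $-2$ when $\xi,v,z$ have weights $2,3,4$ [10]. The function $\xi$ is a moment map for the second $SL_2$. So $\{v_1,v_2\}$ is an invariant of weight $4$, that is, a linear combination of $z$ and $\Psi$.

Consider points with $v=0$ and $z\Psi\ne0$. The matrix has eigenvalues $\pm\sqrt z$ and $\pm\sqrt\Psi$. Its orbit has dimension $8$ if $z\ne\Psi$ and dimension $6$ if $z=\Psi$. The transverse rank is accordingly $4$ or $2$. Therefore
$$\{v_1,v_2\}=\alpha(z-\Psi)=\alpha(c-2\Psi),\qquad\alpha\neq0. \tag{9}$$

Thus $S=\mathbb R_c\times\mathbb R^5$ is a family of Poisson structures $\tau_c$ on the space $\mathbb R^5$ of pairs $(\xi,v)$.

**The local model.** Define
$$X_1=\big(\mathfrak s\times\mathbb R^5\times\mathbb R^5,\ \pi_{\mathfrak s}\oplus\tau_{c(x)}\oplus\tau_{c(x)}\big),\qquad Z=\big(\mathbb R_c\times(\mathbb R^5)^3,\ \tau_c\oplus\tau_c\oplus\tau_c\big).$$
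Both are Poisson because $c$ is a Casimir. Apply Weinstein's splitting theorem [13] to $\mathfrak s$. It shows that near each point of $\mathcal O\times\{0\}$, the space $X_1$ is isomorphic to the product of symplectic $\mathbb R^4$ with the germ of $Z$ at $0$.

Cyclic permutation of the three factors is a Poisson automorphism $\sigma$ of $Z$. The isotropy algebra of $Z$ at $0$ is $\mathfrak z=\mathfrak{sl}_2^3\ltimes\mathfrak{heis}_7$, which is perfect. By Hochschild–Serre,
$$H^2(\mathfrak z)=H^2(\mathfrak{heis}_7)^{\mathfrak{sl}_2^3}=\langle\omega_1,\omega_2,\omega_3\rangle/(\omega_1+\omega_2+\omega_3),$$
where $\omega_i$ is the area form on the $i$-th copy of $\mathbb R^2$. Hence
$$H^2(\mathfrak z)^\sigma=0. \tag{10}$$

**Adding holonomy.** Form $(\mathbb R^4\times Z)/\mathbb Z$, where the generator acts by a translation on $\mathbb R^4$ and by $\sigma$ on $Z$. Since $\sigma$ is linear of determinant $1$, the quotient is diffeomorphic to $S^1\times\mathbb R_c\times\mathbb R^3\times\mathbb R^{15}$. It has the leaf $L_2=S^1\times0\times\mathbb R^3\times0$.

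Multiply its Poisson tensor by a Casimir $\chi(c)$ equal to $1$ near $c=0$ and to $0$ for $c\le-1$. Identify $S^1\times\mathbb R_c$ with $\mathbb R^2\setminus\{0\}$, using radius $\exp c$, and extend the tensor by zero. This gives a Poisson structure on $X_2=\mathbb R^{20}$.

Let $\mathbb B\subset X_2$ be the closed ball of radius $2$. Then $\mathbb B\cap L_2$ is connected and contains the core circle of $L_2$, and $L_2$ is transverse to $\partial\mathbb B$. Choose $o\in L_2\cap\partial\mathbb B$.

The Poisson germs $(X_1,e)$ and $(X_2,o)$ are isomorphic. Composing with a linear symplectic map of $\mathbb R^4$, we arrange that the segment from $e$ to $0$ leaves $\mathbb B$ transversally at $o$. Glue the two germs, so that the segment $[0,e]$ is attached to $\mathbb B$ at one endpoint.

A thin open neighbourhood of $\mathbb B\cup[0,e]$ is a Poisson manifold diffeomorphic to $\mathbb R^{20}$. This is our $(\mathbb R^{20},\pi)$. We choose the diffeomorphism to agree with the coordinates of $X_1$ near $0$.

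The sets $(0,e]$ and $\mathbb B\cap L_2$ lie in one leaf. Let $L$ be a connected embedded open piece of that leaf containing both.

### 5.3. The leaf persists

Fix any formal Poisson structure $\pi_\hbar=\pi+\hbar\pi_1+\cdots$. The next lemma is a formal analogue of the stability theorem of Crainic and Fernandes [12].

**Lemma 4.** After a formal diffeomorphism $\mathrm{id}+O(\hbar)$ defined near $L$, every $\pi_k$ is tangent to $L$.

*Proof.* Suppose $\pi_j$ is tangent to $L$ for $j<k$. For $f,g$ vanishing on $L$ and arbitrary $h$, the Jacobi identity at order $k$ restricts on $L$ to
$$\{h,\{f,g\}_k\}_0+\{h,\{f,g\}_0\}_k=\{\{h,f\}_0,g\}_k+\{f,\{h,g\}_0\}_k. \tag{11}$$

Let $\eta$ be the restriction of $\pi_k$ to the conormal bundle of $L$, a bundle of Lie algebras with fibre $\mathfrak z$. Taking $h$ to vanish on $L$ in (11) shows that $\eta$ is a fibrewise $2$-cocycle.

In a product chart, take $h$ to be a function on $\mathbb R^4$ and $f,g$ to be functions on $Z$. The right side of (11) vanishes. So the derivatives of $\eta$ along $L$ are coboundaries, and $[\eta]\in H^2(\mathfrak z)$ is locally constant in product charts.

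Going around the core circle shows that $[\eta]$ is $\sigma$-invariant there. By (10) and connectedness, $[\eta]=0$ on all of $L$.

Since $\mathfrak z$ is perfect, $\eta$ is the coboundary of a unique smooth normal vector field. Extend it to a vector field $u$ near $L$. Applying $\exp(\pm\hbar^ku)$ makes $\eta=0$. Then (11) gives $\{h,\{f,g\}_0\}_k=0$ on $L$ for all $h$. By perfectness again, $\pi_k$ is tangent to $L$. ∎

### 5.4. The zero persists

**Lemma 5.** There is $z(\hbar)\in\hbar\,\mathbb K[[\hbar]]^{20}$ with $\pi_\hbar(z(\hbar))=0$.

*Proof.* Use the coordinates $(x,y)\in\mathfrak s\times\mathbb R^{10}$ of $X_1$. Powers of bivectors denote exterior powers.

*Passing to the limit along the ray.* Let $W$ be a linear complement in $X_1$ to $T_e\mathcal O=T_{te}\mathcal O$. Intersect the deformed leaf of Lemma 4 with $te+W$. For $0<t\le1$ this gives vectors $w_k(t)\in W\otimes\mathbb K$ with
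$$\pi_\hbar^3\Big(te+\sum_{k\ge1}\hbar^kw_k(t)\Big)=0 .$$

Put $M(t)=d(\pi^3)_{te}|_W$. The coefficient of $\hbar^k$ expresses $M(t)w_k$ as a polynomial in $w_1,\dots,w_{k-1}$, with coefficients smooth on $[0,1]$.

The matrix $M(t)$ is polynomial in $t$. It is injective for $t>0$: in a product chart it is $3\pi_{\mathbb R^4}^2\wedge d\pi_Z(0)$, and $d\pi_Z(0)$ is dual to the surjective bracket of $\mathfrak z$. So $M(t)$ has a left inverse that is rational in $t$.

By induction, each $w_k$ is a function smooth at $t=0$ divided by a power of $t$. Let $\mathbb F=\mathbb K((t))$. Substituting the Laurent expansions defines a homomorphism
$$\operatorname{ev}:\mathbb K[[x,y,\hbar]]\to\mathbb F[[\hbar]]$$
that kills the Taylor series of every component of $\pi_\hbar^3$.

*Splitting off $\mathfrak s$.* The module $\mathbb K[[x,y]]$ is a product of finite-dimensional $\mathfrak s$-modules, so its $H^1$ and $H^2$ vanish by Whitehead's lemmas. Order by order in $\hbar$, we can therefore choose formal coordinates $\hat x\equiv x$ and $\hat y\equiv y$ modulo $\hbar$ such that the $\hat x$ satisfy the linear relations of $\mathfrak s$ and commute with the $\hat y$. In these coordinates
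$$\pi_\hbar=\pi_{\mathfrak s}(\hat x)+F(\hat x,\hat y,\hbar),$$
where $F$ is a bivector in the $\hat y$-directions. By the Jacobi identity, $F$ is $\mathfrak s$-invariant in $\hat x$. So it depends on $\hat x$ only through $c(\hat x)$ and $\det\hat x$.

Put $\bar x=\operatorname{ev}(\hat x)=te+O(\hbar)$ and $\bar y=\operatorname{ev}(\hat y)=O(\hbar)$. The vanishing of $\pi_\hbar^3$ gives
$$\pi_{\mathfrak s}^3(\bar x)=0,\qquad\pi_{\mathfrak s}^2(\bar x)\wedge\operatorname{ev}(F)=0 .$$
Since $\pi_{\mathfrak s}^2(te)\ne0$, we get $\operatorname{ev}(F)=0$.

The scheme $\{\pi_{\mathfrak s}^3=0\}$ contains the algebraic orbit of $e$. It has the same tangent space along that orbit, by the argument used for $M(t)$, because the isotropy algebra $\mathfrak{sl}_2\ltimes\mathfrak{heis}_3$ of $S$ is perfect. So near the orbit it coincides with the orbit. Hence $c(\bar x)=\det\bar x=0$, and
$$F(0,\bar y,\hbar)=\operatorname{ev}(F)=0 .$$

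The map $d_yF(0,0,0)$ is injective because $(\mathfrak{sl}_2\ltimes\mathbb R^2)^2$ is perfect. So the last equation determines the coefficients of $\bar y$ recursively, by linear systems over $\mathbb K$. They therefore lie in $\mathbb K$. The point $(\hat x,\hat y)=(0,\bar y)$ is the required zero. ∎

### 5.5. Conclusion

Suppose some star product quantizing $\pi$ has a character deforming evaluation at $0$. By (T4), we may assume it is the Kontsevich product of some $\pi_\hbar$. That construction commutes with formal translations, so by Lemma 5 we may assume $\pi_\hbar(0)=0$.

The isotropy algebra $\mathfrak l=\mathfrak s\oplus(\mathfrak{sl}_2\ltimes\mathbb R^2)^2$ is perfect, so (8) applies. Take the coordinates $v_1,v_2$ of one factor $\mathbb R^5$ of $X_1$. They commute in $\mathfrak l$, because their bracket (9) is quadratic on $X_1$. So (8) forces $\Delta\{v_1,v_2\}=0$.

The Killing form of $\mathfrak l$ is $12\beta$ on $\mathfrak s$. On each $\mathfrak{sl}_2$ it is $8\beta+2\beta=10\beta$, the two terms coming from the adjoint and standard representations. Hence
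$$\Delta c=2\cdot12\cdot10=240,\qquad\Delta\Psi=2\cdot10\cdot3=60 .$$
By (9), $\Delta\{v_1,v_2\}=\alpha(240-120)\ne0$. This contradiction proves Theorem B. ∎

**Remark.** The last computation has an independent check. The quadratic term of the Duflo map is $\Delta/48$. The two contributions become $240/48=|(2,1)|^2$ and $120/48=|(\frac32,\frac12)|^2$. These are the Casimir values of the trivial representation and of the Joseph ideal of $\mathfrak{sp}_4$. The latter is the central character of the one-dimensional representation of the quantized slice [11].

Our proof uses the holonomy of $L$. It does not decide whether a counterexample exists for germs at a point, and we do not claim that the dimension $20$ is minimal.
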